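\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\vt}{\vartheta}
\newcommand{\pa}{\partial}
\newcommand{\Qm}{\underline{Q}}
\newcommand{\fl}{\underline{f}}
\newcommand{\fu}{\overline{f}}
\newcommand{\til}[1]{\widetilde{#1}}

\begin{document}

\title[Blowup criterion and singular profile for a Boussinesq model]
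{A sharp blowup criterion and the singular profile for a 2D model of the Boussinesq equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the two-dimensional model of the Boussinesq equations introduced by Hoang, Orcan-Ekmekci, Radosz and Yang. A solution with nonnegative data blows up in finite time if and only if the initial density does not vanish identically on the boundary. We construct a singular steady state, homogeneous of degree $-1/2$, and continue every solution uniquely past the blowup. Whenever a particle of positive density reaches the stagnation point, the solution is asymptotic there to an explicit multiple of the steady state. This happens for every solution that blows up, but always strictly after the first blowup time. The results hold for every opening of the sector in the Biot--Savart law, including the full quadrant.
\end{abstract}
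\maketitle

\section{Introduction}
The inviscid Boussinesq equations
\begin{equation}\label{Bouss}
\om_t+u\cdot\nabla\om=\rho_{x_1},\qquad \rho_t+u\cdot\nabla\rho=0,\qquad u=\nabla^\perp(-\Delta)^{-1}\om
\end{equation}
are a standard proxy for the axisymmetric Euler equations away from the axis. The computations of G.~Luo and T.~Hou \cite{LH} drew attention to singularities at a hyperbolic stagnation point on the boundary, and A.~Kiselev and V.~\v{S}ver\'ak \cite{KS} identified the main term of the velocity near such a point. On this basis V.~Hoang, B.~Orcan-Ekmekci, M.~Radosz and H.~Yang \cite{HORY} introduced the system
\begin{equation}\label{model}
\om_t+u\cdot\nabla\om=\frac{\rho}{x_1},\qquad \rho_t+u\cdot\nabla\rho=0
\end{equation}
on the first quadrant, with velocity field
\begin{equation}\label{defQ}
u=(-x_1Q,\,x_2Q),\qquad Q(x,t)=\int_{x+S_\al}\frac{y_1y_2}{|y|^4}\,\om(y,t)\,dy .
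\end{equation}
Here $S_\al=\{x_1\ge0,\ 0\le x_2\le\al x_1\}$ and $\al>0$. We also allow $\al=\infty$, with $S_\infty=[0,\infty)^2$. In that case \eqref{defQ} is, up to a constant factor, the main term found in \cite{KS}.

The main theorem of \cite{HORY} concerns finite $\al$ and a class of prepared data, whose vorticity already lies between two singular powers on a region reaching close to the origin. These solutions blow up at a finite time $T_s$, and until then
\begin{equation}\label{old}
\phi_0x_1^{-p_0}<\om(x_1,0,t)<\phi_1x_1^{-p_1}\qquad(b(t)<x_1<1).
\end{equation}
Here $p_0+p_1=1$, the proof takes $p_0$ close to zero, and $b(t)$ tends to zero at some time $T^*\ge T_s$.

\subsection{Motivation and discussion}
This theorem raises three questions.
\begin{itemize}
\item \emph{Which data blow up?} We show that for nonnegative data the condition $\rho_0(\cdot,0)\not\equiv0$ is necessary and sufficient. The size and shape of the data play no role.

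\item \emph{What is the true profile?} The one-dimensional analogue of \eqref{model} has a steady state with $\om=x^{-1/2}$ and constant density, and it is suggested in \cite{HORY} that blowup consists in the approach to such a state. No singular steady state was available for \eqref{model} itself. We construct one, and we prove that every solution that blows up is later asymptotic to a multiple of it. This yields bounds of the form \eqref{old} with $p_0=p_1=1/2$, and with $\phi_1/\phi_0$ arbitrarily close to one near the singularity.

\item \emph{Does the controlled region reach the origin at time $T_s$?} It never does. At time $T_s$ only particles of zero density have arrived at the origin. The steady profile appears afterwards, in a continuation of the solution which the equations determine uniquely.
\end{itemize}

\subsection{Simplified picture of the blowup}
Consider an interval of boundary particles with positive density, and the fluid above it in a thin wedge of slope $\theta$. A particle at height $x_2$ can lag behind the boundary, because it does not feel the vorticity below that height. This lag is the main obstacle.

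In a first phase we keep the lag small by letting the wedge shrink like $\theta^2\sim1/F(t)$, where $F$ is essentially the time integral of the vorticity. The fluid in this wedge still stretches the interval, in the variable $\log x_1$, at a rate of at least $c\dot F/F$. Since $F\to\infty$, the interval eventually covers a range $[\beta,\la\beta]$ with $\la$ as large as we please.

In a second phase $\theta$ is fixed. The vorticity near $x_1=\beta$ moves the front of this range away from its rear, at a relative rate of order at least $\la^{-1}$. The lag caused by the vorticity in the rear is only of order $\la^{-2}$. So the rear never catches up, and $\beta$ reaches zero in finite time.

Finally, large vorticity produces fast particles, and fast particles have little time to collect vorticity. A strong maximum principle for this order-reversing relation identifies the profile.

\subsection{Related results}
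The closest results besides \cite{HORY} are the following. For the one-dimensional analogue of \eqref{model}, V.~Hoang and M.~Radosz \cite{HR} obtain barriers with exponent $1/2$ for prepared data. They leave open whether the controlled region reaches the origin at the blowup time. A.~Kiselev and C.~Tan \cite{KT} prove blowup for \eqref{model} with a different, incompressible velocity law, in which $Q$ is constant on each hyperbola. The condition $\rho_0(\cdot,0)\not\equiv0$ already appears in their argument.

We borrow two ideas from earlier work. A control region whose edge is not a particle trajectory is used in \cite{HORY}. The monotonicity of the ratio of two trajectories, combined with a second order differential inequality, is used by A.~Kiselev and H.~Yang \cite{KY} for a variant of the one-dimensional model of \cite{CKY}.

For \eqref{Bouss} itself, J.~Chen and T.~Hou \cite{CH} gave a computer-assisted proof of blowup for smooth data near an approximate self-similar profile. Homogeneous steady states of \eqref{Bouss} are studied in \cite{AGJ}, and self-similar profiles of the Hou--Luo model are constructed by a fixed point method in \cite{HQWW}. B.~Chen, D.~Huang and X.~Li \cite{CHL} observe numerically, for that model and for \eqref{Bouss}, a blowup in two stages where a singular profile emerges only after the first singular time. We prove a succession of a similar kind for \eqref{model}.

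\subsection{Plan of the paper}
The results are stated in Section \ref{sec_results}. Section \ref{sec_traj} collects properties of the trajectories and identifies the lifespan. The blowup criterion is proved in Section \ref{sec_sing} and the convergence to the steady state in Section \ref{sec_steady}. Section \ref{sec_first} concerns the first blowup time. Existence and uniqueness are proved in the Appendix.

\section{Problem statement and main results}\label{sec_results}
Let $\Pi=(0,\infty)\times[0,\infty)$, and let $\cX_+$ be the class of nonnegative functions in $C^1(\Pi)$ with compact support in $\Pi$. These are the nonnegative data of \cite{HORY}. Throughout, $0<\al\le\infty$ (with $1/\infty=0$) and $\om_0,\rho_0\in\cX_+$. We fix $M,R\ge1$ such that both functions are bounded by $M$ and supported in $\{x_1<R\}$. The positive constants $c,C$ may depend on $\al$ and on the data, and $f\asymp g$ means $cg\le f\le Cg$.

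The velocity at $x$ depends only on the vorticity to the right of $x$, and particles move to the left. For this reason the solution exists in $\Pi$ for all times.

\begin{theorem}\label{thm_exist}
There is exactly one nonnegative solution $\om,\rho\in C^1(\Pi\times[0,\infty))$ of \eqref{model}, \eqref{defQ} with data $\om_0,\rho_0$ such that $\om=0$ for $x_1\ge R$ and $x_1\om$ is bounded on bounded time intervals. Uniqueness also holds on every finite time interval.
\end{theorem}

\begin{definition}
The \emph{blowup time} $T_s\in(0,\infty]$ is the supremum of all $T$ such that the supports of $\om(\cdot,t)$ and $\rho(\cdot,t)$, $t\le T$, lie in one compact subset of $\Pi$. For finite $\al$ this is the lifespan considered in \cite{HORY}.

For $a>0$ let $(b_a(t),0)$ be the trajectory starting at $(a,0)$. Its \emph{arrival time} $\tau(a)\in(0,\infty]$ is the time at which $b_a$ reaches zero. We put
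\[
P=\{a>0:\rho_0(a,0)>0\},\qquad a_0=\inf P .
\]
\end{definition}

Since trajectories do not cross, $\tau$ is nondecreasing. The first main result is the blowup criterion.

\begin{theorem}\label{thm_blowup}
We have $T_s<\infty$ if and only if $P\ne\emptyset$. In that case $\|\om(\cdot,t)\|_\infty\to\infty$ as $t\uparrow T_s$, the function $\tau$ is strictly increasing on $P$, and
\begin{equation}\label{times}
T_s=\tau(a_0)<\tau(a)<\infty\qquad(a\in P).
\end{equation}
Moreover $\rho(x,t)\to0$ as $x_1\to0$, uniformly in $x_2\ge0$ and $t\le T_s$.
\end{theorem}

The second main result identifies the profile.

\begin{theorem}\label{thm_profile}
{\rm(i)} There is exactly one function $\om_*\in C^1(\Pi)$, homogeneous of degree $-1/2$ and with $\om_*\asymp|x|^{1/2}/x_1$, such that $(\om_*,1)$ is a steady solution of \eqref{model}, \eqref{defQ}.

{\rm(ii)} Let $a\in P$ and $m=\rho_0(a,0)$. Then $\tau$ is continuous at $a$, and
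\begin{equation}\label{limit}
\rho(x,t)\to m,\qquad \frac{\om(x,t)}{\om_*(x)}\to\sqrt m\qquad\text{as }(x,t)\to(0,\tau(a)),\ x\in\Pi .
\end{equation}
\end{theorem}

At the first blowup time, in contrast, two-sided control with exponent $1/2$ is impossible.

\begin{theorem}\label{thm_first}
Let $P\neq\emptyset$.

{\rm(i)} There are no $\theta,r,\phi_0,\phi_1>0$ such that on $S_\theta\cap\{0<x_1\le r\}$ we have both
\[
\om(x,t)\le\phi_1x_1^{-1/2}\ \text{ for all }t\le T_s\qquad\text{and}\qquad \om(x,T_s)\ge\phi_0x_1^{-1/2}.
\]

{\rm(ii)} Let $\al\le1$. Suppose that $\rho_0(x)=h(x_1)$ on $S_\al\cap\{x_1\le1\}$, where $h$ is nondecreasing and $\max_{a\le1}h(a)/a$ exceeds a constant $C_0(\al,M,R)$. Then
\begin{equation}\label{upper}
\om\le M+C\Big(\frac{\rho}{x_1}\Big)^{1/2},\qquad \om\le\frac{C}{T_s-t}\qquad(x\in S_\al,\ t<T_s).
\end{equation}
In particular $\om(x,T_s)=o(x_1^{-1/2})$ as $x\to0$ in $S_\al$. Moreover $\tau(a)\to T_s$ as $a\downarrow a_0$.
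\end{theorem}

\begin{remark}
\begin{enumerate}
\item Let $[a,a']\subset P$ with $a<a'$, and let $t_0>0$. By \eqref{limit} and compactness there are $\phi_0,\phi_1>0$ with
\[
\phi_0x_1^{-1/2}<\om(x_1,0,t)<\phi_1x_1^{-1/2}\qquad(b_a(t)<x_1\le b_{a'}(t),\ t_0\le t\le\tau(a)).
\]
This is the sharp form of \eqref{old}. It holds until the region reaches the origin.
\item By \eqref{limit}, the quantity $\Omega(t)=\om(b_a(t),0,t)$ satisfies $\dot\Omega=m/b_a\sim\Omega^2/\om_*(1,0)^2$. Hence $(\tau(a)-t)\,\Omega(t)\to\om_*(1,0)^2$, a constant that depends only on $\al$.
\item The times covered by \eqref{limit} form the nonempty open set $\tau(P)$. In Theorem \ref{thm_first}(ii) this set contains an interval $(T_s,T_s+\de)$, and the amplitude $\sqrt m$ grows continuously from zero.
\item For general data we do not determine the size of $\om(\cdot,T_s)$, and we do not know whether $\inf\tau(P)=T_s$. Data that change sign are not treated.
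\end{enumerate}
\end{remark}

\section{Trajectories and Continuation of Solutions}\label{sec_traj}
\subsection{Particle trajectories}
Put $K(y)=y_1y_2|y|^{-4}$. Differentiating \eqref{defQ} along the two edges of the sector gives
\begin{equation}\label{AB}
\begin{split}
A&:=-x_1\pa_1Q=x_1\int_0^\infty(K\om)(x_1+s/\al,\,x_2+s)\,ds,\\
B&:=-x_2(\al^{-1}\pa_1+\pa_2)Q=x_2\int_0^\infty(K\om)(x_1+s,\,x_2)\,ds .
\end{split}
\end{equation}
We have $K\le y_i|y|^{-3}$ for $i=1,2$ and $\int_0^\infty K\,dy_2=1/(2y_1)$. So if $0\le\om\le N$ on $x+S_\al$ and $x_1\le R$, then
\begin{equation}\label{Qbasic}
|x_1\pa_1Q|\le N,\qquad|x_2\pa_2Q|\le N,\qquad Q\le N\log(R/x_1).
\end{equation}

Let $H_\si x=(e^\si x_1,e^{-\si}x_2)$. The trajectory $X$ with $X(t)=x$ is given by
\begin{equation}\label{Gamma}
X(s)=H_{\Gamma(s)}x,\qquad\Gamma(s)=\int_s^tQ(H_{\Gamma(s')}x,s')\,ds'\qquad(0\le s\le t).
\end{equation}
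We call it the \emph{past} of $(x,t)$. For $\si\ge0$ the map $H_\si$ sends each sector $S_\theta$ into itself, so the past of a point of $S_\theta$ stays in $S_\theta$. Integrating \eqref{model}, we get
\begin{equation}\label{rep}
\rho=\rho_0(X(0)),\qquad\om=\om_0(X(0))+\rho W,\qquad W(x,t):=\int_0^t\frac{ds}{X_1(s)} .
\end{equation}
We shall also use
\[
V(x,t):=x_1W(x,t)=\int_0^te^{-\Gamma(s)}\,ds\le t .
\]
Thus $x_1\om\le M(R+t)$. Since $x+S_\al\subset\{|y|\ge|x|\}$, integration in polar coordinates gives
\begin{equation}\label{speed}
|u|=|x|\,Q\le M(R+t).
\end{equation}
The product $X_1X_2$ is conserved, so by \eqref{speed} only boundary particles can leave $\Pi$ in finite time.

Write $x\preceq y$ if $y\in x+S_\al$. From now on $\theta$ denotes a number with $0<\theta\le\frac14\min\{\al,1\}$, and we set
\[
\hat x=(x_1+x_2/\theta,\,x_2),\qquad D(z)=S_\theta\cap\{x_1\ge z\},\qquad\Qm(z,t)=\min_{0\le x_2\le\theta z}Q(z,x_2,t).
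\]
Note that $x\preceq\hat x$ and $\hat x\in S_\theta$. The next lemma therefore extends upper bounds for $V$ from a thin wedge to all directions.

\begin{lemma}\label{lem_mono}
If $x\preceq y$, then $Q(y,t)\le Q(x,t)$ and $V(x,t)\le V(y,t)$. If $x\in S_\theta$ and $x_1\le b_a(t)$, then the past of $(x,t)$ satisfies
\begin{equation}\label{rear}
X_1(s)\le(1-\theta/\al)^{-1}b_a(s).
\end{equation}
\end{lemma}
\begin{proof}
The first inequality holds because $y+S_\al\subset x+S_\al$. For $\si\ge0$ we also have $H_\si x\preceq H_\si y$, so $Q(H_\si y,s)\le Q(H_\si x,s)$. The comparison principle for the scalar equation \eqref{Gamma} gives $\Gamma_y\le\Gamma_x$, where the index denotes the end point. Hence $V(x,t)\le V(y,t)$.

For \eqref{rear} take $z=((1-\theta/\al)x_1,0)\preceq x$. Then $X_1(s)\le x_1e^{\Gamma_z(s)}$, and $z_1e^{\Gamma_z(s)}\le b_a(s)$ because boundary trajectories do not cross.
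\end{proof}

In particular, for $a<a'$ the ratio $b_{a'}/b_a$ is nondecreasing in time.

\begin{lemma}\label{lem_Q}
Let $x\in S_\theta\cap\Pi$. The rectangle $\cR=[3x_1,4x_1]\times[\theta x_1,2\theta x_1]$ lies in $S_\theta\cap(x+S_\al)$, and $\int_\cR K\ge\theta^2/100$. For every $z\ge x_1$,
\begin{equation}\label{gainloss}
Q(x,t)\ge Q(z,0,t)+\int_{(x+S_\al)\cap\{y_1<z\}}K\om\,dy-\frac{x_2^2}{4z^2}\sup_{y_1\ge z,\ y_2\le x_2}\om(y,t).
\end{equation}
\end{lemma}
\begin{proof}
The inclusion follows from $\theta\le\al$. The area of $\cR$ is $\theta x_1^2$, and $K\ge3\theta/(289x_1^2)$ on it. For \eqref{gainloss}, observe that $(z,0)+S_\al$ is covered by $x+S_\al$ and the strip $\{y_1\ge z,\ y_2\le x_2\}$, and use $K\le y_2y_1^{-3}$ on the strip.
\end{proof}

\begin{lemma}\label{lem_entry}
Let $\beta>0$ satisfy $-\dot\beta\le\beta\,\Qm(\beta,\cdot)$ on $[t_1,t]$. If $X(t)\in D(\beta(t))$, then $X(s)\in D(\beta(s))$ for $t_1\le s\le t$.
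\end{lemma}
\begin{proof}
The past stays in $S_\theta$, so $\dot X_1\le-X_1\Qm(X_1,\cdot)$. As $\Qm$ is locally Lipschitz in its first argument, $X_1(s)<\beta(s)$ would imply $X_1(t)<\beta(t)$.
\end{proof}

\subsection{Continuation of solutions}
\begin{lemma}\label{lem_cont}
If $P=\emptyset$, then $T_s=\infty$. Otherwise $T_s=\tau(a_0)$. If $T_s<\infty$, then $\|\om(\cdot,t)\|_\infty\to\infty$ as $t\uparrow T_s$.
\end{lemma}
\begin{proof}
Let $T<\tau(a_0)$, or let $T$ be arbitrary if $P=\emptyset$. Consider the particles starting at points $z\in\supp\rho_0$. Those with $z_1\ge a_0$ form a compact set, and each of them remains in $\Pi$ beyond time $T$. So $X_1\ge c$ on $[0,T]$ for all of them. For the others $\rho_0(z_1,0)=0$, whence
\[
\rho_0(z)\le Cz_2\le Cz_1z_2=CX_1X_2 ,
\]
and $X_2$ is bounded by \eqref{speed}. Thus $\rho/x_1$, and with it $\om$, is bounded on $\Pi\times[0,T]$. By \eqref{Qbasic}, $\log(R/X_1)$ grows at most exponentially along trajectories. Together with \eqref{speed} this gives $T\le T_s$. Conversely, $(b_{a_0}(t),0)\in\supp\rho(\cdot,t)$, so $T_s\le\tau(a_0)$.

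By \eqref{model}, $\|\om(\cdot,t)\|_\infty$ is nondecreasing on $[0,T_s)$. If it were bounded, \eqref{Qbasic} would prevent $b_{a_0}$ from reaching zero at the finite time $T_s$.
\end{proof}

\section{Formation of Singularities}\label{sec_sing}
Fix $a\in(0,R)$. For $t<\tau(a)$ put
\[
W_a(t)=\int_0^t\frac{ds}{b_a(s)},\qquad F(t)=1+\int_0^t(1+W_a(s))\,ds .
\]
We first bound the lag of a thin wedge behind the boundary.

\begin{lemma}\label{lem_lag}
Let $t<\tau(a)$ and $\theta^2MF(t)\le\eps\le1$. If $x\in D(b_a(t))$, then the past of $(x,t)$ satisfies $X_1(s)\ge e^{-\eps}b_a(s)$.
\end{lemma}
\begin{proof}
Let $\beta(s)=b_a(s)\exp(\eps F(s)/F(t)-\eps)$. Then $e^{-\eps}b_a\le\beta\le b_a$ on $[0,t]$. By Lemma \ref{lem_entry} it suffices to show that
\begin{equation}\label{lagclaim}
\Qm(\beta,s)>-\frac{\dot\beta}{\beta}=Q(b_a,0,s)-\frac{\eps(1+W_a(s))}{F(t)}\qquad(0\le s\le t).
\end{equation}
Suppose that $s$ is the first time at which this fails. By Lemma \ref{lem_entry} and \eqref{rep}, we have $W\le eW_a$ and $\om\le3M(1+W_a)$ on $D(\beta(s))$ at time $s$. Now \eqref{gainloss} with $z=b_a(s)$ gives
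\[
\Qm(\beta,s)\ge Q(b_a,0,s)-\tfrac34\theta^2M(1+W_a(s)).
\]
So \eqref{lagclaim} does hold at time $s$.
\end{proof}

\begin{lemma}\label{lem_F}
Both $F(t)$ and $W_a(t)$ tend to infinity as $t\uparrow\tau(a)$.
\end{lemma}
\begin{proof}
If $\tau(a)=\infty$, use $W_a\ge t/a$. If $\tau(a)<\infty$, it suffices to treat $F$. Suppose that $F$ is bounded. Then Lemma \ref{lem_lag} applies with $\eps=1$ and one fixed $\theta$, so $W\le eW_a$ on $D(b_a(t))$ for all $t<\tau(a)$. For $y_1\ge b_a(t)$, Lemma \ref{lem_mono} gives $V(y,t)\le V(\hat y,t)\le C|y|W_a$. Hence $y_1\om\le C|y|(1+W_a)$, and
\[
\frac{d}{dt}\log\frac R{b_a}=Q(b_a,0,t)\le C\dot F\int_{b_a}^R\int_0^\infty\frac{y_2}{|y|^3}\,dy_2\,dy_1=C\dot F\log\frac R{b_a}.
\]
By Gronwall's inequality $b_a$ stays away from zero, a contradiction.
\end{proof}

The next lemma describes the first phase.

\begin{lemma}\label{lem_stretch}
If $a<a'$ and $[a,a']\subset P$, then $b_{a'}(t)/b_a(t)\to\infty$ as $t\uparrow\tau(a)$.
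\end{lemma}
\begin{proof}
The ratio is nondecreasing. Suppose that it is bounded by $L$. Choose $\eps\in(0,1]$ and $m>0$ with $\rho_0\ge m$ on $[e^{-\eps}a,e^\eps a']\times[0,\eps]$. Given $t<\tau(a)$, take $\theta=\de F(t)^{-1/2}\le\de$, where $\de>0$ is small and independent of $t$. Let $x\in S_\theta$ with $b_a(t)\le x_1\le b_{a'}(t)$. By Lemma \ref{lem_lag} and \eqref{rear},
\[
e^{-\eps}b_a(s)\le X_1(s)\le e^\eps b_{a'}(s)\le eL\,b_a(s),\qquad X_2(0)\le\de e^\eps a'\le\eps .
\]
Therefore $\om(x,t)\ge mW_a(t)/(eL)$.

Put $k=(a'/a)^{1/2}>1$. The rectangle $[kb_a,k^2b_a]\times[0,\theta b_a]$ consists of such points $x$, and it lies in $(b_a,0)+S_\al$ if $\de\le\al(k-1)$. The integral of $K$ over it is at least $c\theta^2$. By \eqref{gainloss},
\[
\frac d{dt}\log\frac{b_{a'}}{b_a}=Q(b_a,0,t)-Q(b_{a'},0,t)\ge c\,\frac{W_a}{F}.
\]
Away from $t=0$ we have $W_a\ge c\dot F$. Hence $\log L\ge c\log F(t)-C$, which contradicts Lemma \ref{lem_F}.
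\end{proof}

We now turn to the second phase.

\begin{lemma}\label{lem_trap}
Let $a<a'$ and $[a,a']\subset P$. There is $t_1<\tau(a)$ such that the following holds for all sufficiently small $\theta$. The solution of
\[
\dot\beta=-\beta\,\Qm(\beta,t),\qquad\beta(t_1)=b_a(t_1)
\]
reaches zero at a finite time $T^*$ with $\tau(a)\le T^*<\tau(a')$. Moreover, with $C$ depending also on $a,a',\theta$,
\begin{equation}\label{Wtrap}
W(x,t)\le Cx_1^{-1/2}\qquad(x\in D(\beta(t)),\ t_1\le t<T^*).
\end{equation}
\end{lemma}
\begin{proof}
Let $2m$ be the minimum of $\rho_0(\cdot,0)$ on $[a,a']$, and let $\la=1200M/m$. By Lemmas \ref{lem_F} and \ref{lem_stretch} there is $t_1<\tau(a)$ with $W_a(t_1)\ge1$ and $b_{a'}(t_1)\ge\la b_a(t_1)$. Put
\[
w(t)=W_a(t_1)+\int_{t_1}^t\frac{ds}{\beta(s)},\qquad E_t=D(\beta(t))\cap\{x_1\le\la\beta(t)\}.
\]

\emph{Step 1: control conditions.} We claim that, as long as $\beta>0$,
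\begin{equation}\label{control}
W\le2w\ \text{ on }D(\beta(t)),\qquad W\ge\frac w{2\la}\ \text{ and }\ \rho\ge m\ \text{ on }E_t .
\end{equation}
For $t=t_1$ and $x_2=0$ these bounds hold with a factor $2$ to spare. Indeed, on the boundary $W$ is nonincreasing in $x_1$ because trajectories are ordered, and $V$ is nondecreasing. Also $W=t/x_1$ for $x_1\ge R$. By continuity, \eqref{control} holds at $t_1$ for all small $\theta$.

Suppose that \eqref{control} holds at time $t$. Then $\om\le3Mw$ on $D(\beta)$ and $\om\ge mw/(2\la)$ on $E_t$. Lemma \ref{lem_Q} with $x_1=\beta$ and $z=\la\beta/2$ gives
\begin{equation}\label{gap}
\Qm(\beta,t)-Q(\la\beta/2,0,t)\ge\frac{\theta^2mw}{200\la}-\frac{3M\theta^2w}{\la^2}=\gamma w,\qquad\gamma:=\frac{\theta^2m}{400\la}.
\end{equation}
Every $x\in S_\theta$ with $x_1=\la\beta$ satisfies $(\la\beta/2,0)\preceq x$. Hence
\begin{equation}\label{right}
Q(x,t)<\Qm(\beta,t)\qquad(x\in S_\theta,\ x_1=\la\beta).
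\end{equation}
Conversely, suppose that \eqref{right} holds on $[t_1,t)$. Then no particle enters $E_s$ through its right side during this time. By Lemma \ref{lem_entry}, none enters $D(\beta(s))$. Since $\dot W=1/X_1$ and $\dot\rho=0$ along trajectories, \eqref{control} holds at time $t$, and hence so does \eqref{right}. Thus \eqref{right} has no first time of failure, and the claim follows.

\emph{Step 2: $\beta$ reaches zero.} We have $\dot w=1/\beta$, so \eqref{gap} gives $\ddot w\ge\gamma w\dot w$. Hence $\dot w\ge cw^2$. Therefore $\beta$ reaches zero at a finite time $T^*$, and $w\le C/(T^*-t)$. As $\dot w$ is increasing,
\begin{equation}\label{betalow}
\frac1{\beta(t)}=\dot w(t)\le\frac2{T^*-t}\,w\Big(\frac{t+T^*}2\Big)\le\frac C{(T^*-t)^2}.
\end{equation}
Since $\Qm(z,t)\le Q(z,0,t)$, we have $b_a\le\beta$ and $\tau(a)\le T^*$. For $x\in D(\beta(t))$, Lemma \ref{lem_entry} and \eqref{betalow} give
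\[
W(x,t)\le2w(t_1)+\int_{t_1}^{T^*}\min\Big\{\frac1{x_1},\frac C{(T^*-s)^2}\Big\}\,ds\le C+Cx_1^{-1/2}.
\]
Together with $W\le t/x_1$, this proves \eqref{Wtrap}.

\emph{Step 3: the particle $a'$ survives.} By \eqref{Wtrap} and Lemma \ref{lem_mono}, $V(y,t)\le V(\hat y,t)\le C|y|^{1/2}$ for $y_1\ge\beta$. Hence $y_1\om\le C|y|^{1/2}$ there, and
\begin{equation}\label{Qtrap}
Q(x,t)\le C|x|^{-1/2}\qquad(x_1\ge\beta(t)).
\end{equation}
It follows that $\beta\le C(T^*-t)^2$, and so $\int_{t_1}^{T^*}w\,dt=\infty$. By \eqref{gap}, $\frac d{dt}\log(b_{a'}/\beta)\ge\gamma w$ as long as $b_{a'}\ge\la\beta/2$, hence on all of $[t_1,T^*)$. With \eqref{betalow} we obtain $b_{a'}(t)/(T^*-t)^2\to\infty$. If $b_{a'}$ vanished at $T^*$, then \eqref{Qtrap} would give $b_{a'}\le C(T^*-t)^2$. So $\tau(a')>T^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_blowup}]
Let $a\in P$. As $P$ is open, Lemma \ref{lem_trap} applies to short intervals on either side of $a$. Thus $\tau(a)<\infty$, and $\tau(a^-)<\tau(a)<\tau(a^+)$ whenever $a^-<a<a^+$. With Lemma \ref{lem_cont} this proves all assertions except the last. For that, let $\eps>0$. Every particle starting in the compact set $\{\rho_0\ge\eps\}$ remains in $\Pi$ beyond time $T_s$. So these particles keep a uniform distance from $\{x_1=0\}$ on $[0,T_s]$.
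\end{proof}

\section{Convergence to the Singular Steady State}\label{sec_steady}
\begin{lemma}\label{lem_steady}
A function $\om_*$ with the properties in Theorem \ref{thm_profile}{\rm(i)} exists.
\end{lemma}
\begin{proof}
We work with continuous functions on $[0,\infty)^2$ that are homogeneous of degree $1/2$, normed by the supremum over the unit arc. Fix an interior point $\xi$ of $S_\al$. Let $\cK$ be the set of such functions $v\ge0$ that are nondecreasing for $\preceq$ and satisfy $v(\xi)=1$. It is closed and convex, and it contains a multiple of $|x|^{1/2}$. Define
\[
q_v(x)=\int_{x+S_\al}\frac{y_2}{|y|^4}\,v(y)\,dy,\qquad\cT v(x)=\int_0^\infty\frac{e^{-\si}\,d\si}{q_v(H_\si x)} .
\]
There is $L\ge1$ with $x\preceq L\xi$ for all $x$ on the unit arc. For such $x$ and $v\in\cK$ we have $v(x)\le\sqrt L$, and $v\ge1$ on $L\xi+S_\al\subset x+S_\al$. Using also \eqref{AB}, we obtain, uniformly on $\cK$,
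\[
q_v\asymp|x|^{-1/2},\qquad|\nabla q_v|\le C|x|^{-3/2},\qquad|\nabla(1/q_v)|\le C|x|^{-1/2}.
\]
In particular $1/q_v$ is uniformly H\"older continuous with exponent $1/2$. Since $e^{-\si}|x|\le|H_\si x|\le e^\si|x|$, the same is true of $\cT v$, and $\cT v\asymp|x|^{1/2}$. Furthermore $\cT v$ is homogeneous of degree $1/2$, nondecreasing for $\preceq$, and continuous as a function of $v$.

So $v\mapsto\cT v/\cT v(\xi)$ maps $\cK$ continuously into a compact subset of $\cK$. Schauder's theorem gives $v\in\cK$ and $k>0$ with $\cT v=kv$. Since $\cT(cv)=c^{-1}\cT v$, the function $V_*=\sqrt k\,v$ is a fixed point of $\cT$.

Put $\om_*=V_*/x_1$. The corresponding function in \eqref{defQ} is $Q_*=q_{V_*}$. The gradient bound and $|H_\si x|\ge e^\si x_1$ allow differentiation under the integral, so $\om_*\in C^1(\Pi)$. Finally,
\[
\om_*(H_sx)=\int_s^\infty\frac{d\si}{e^\si x_1\,Q_*(H_\si x)} .
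\]
Differentiation at $s=0$ gives $Q_*(-x_1\pa_1+x_2\pa_2)\om_*=1/x_1$.
\end{proof}

For the rest of this section let $a\in P$, $m=\rho_0(a,0)$ and $t^*=\tau(a)$.

\begin{lemma}\label{lem_apriori}
For $t$ near $t^*$ we have $V\le C|x|^{1/2}$ on $\Pi$. For $(x,t)$ near $(0,t^*)$ we have $V\asymp|x|^{1/2}$ and $Q\asymp|x|^{-1/2}$. Moreover $\rho\to m$ as $(x,t)\to(0,t^*)$.
\end{lemma}
\begin{proof}
Let $0<\eps<m/2$. Choose $a^-<a<a^+$ with $|\rho_0(\cdot,0)-m|<\eps$ on $[a^-,a^+]$. Fix $t_2\in(t^*,\tau(a^+))$ and put $r=b_{a^+}(t_2)$. Apply Lemma \ref{lem_trap} to $[a^-,a]$. It provides $t_1$ and, for each small $\theta$, a function $\beta$ that vanishes at a time $T^*<t^*$.

Let $T^*\le t\le t_2$, $x\in S_\theta$ and $0<x_1\le r$. The past of $(x,t)$ lies in $D(\beta(s))$ for $s$ slightly less than $T^*$. By Lemma \ref{lem_entry} and \eqref{rear},
\[
X(t_1)\in S_\theta,\qquad b_{a^-}(t_1)\le X_1(t_1)\le(1-\theta/\al)^{-1}b_{a^+}(t_1).
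\]
The time $t_1$ does not depend on $\theta$, and $\rho(\cdot,t_1)$ is continuous. So we can fix $\theta$ such that
\begin{equation}\label{rhonear}
|\rho(x,t)-m|<\eps\qquad(x\in S_\theta,\ 0<x_1\le r,\ T^*\le t\le t_2).
\end{equation}
If in addition $x_1\le r/4$, Lemma \ref{lem_mono} gives $\om\ge mV(x,t)/(8x_1)$ on the rectangle $\cR$ of Lemma \ref{lem_Q}. Therefore
\begin{equation}\label{QW}
Q(x,t)\ge\gamma'W(x,t),\qquad\gamma':=m\theta^2/800 .
\end{equation}
Along trajectories in this region,
\[
\frac d{dt}\Big(\gamma'W^2-\frac2{X_1}\Big)=\frac2{X_1}(\gamma'W-Q)\le0 .
\]
In $S_\theta$ the bound $W\le Cx_1^{-1/2}$ holds at $t=T^*$ by \eqref{Wtrap}, and for $x_1\ge r/4$ because $W\le t/x_1$. It therefore holds on $S_\theta\times[T^*,t_2]$. As in the derivation of \eqref{Qtrap}, we get $V\le C|x|^{1/2}$ and $Q\le C|x|^{-1/2}$ on $\Pi\times[T^*,t_2]$.

Let $(x,t)$ be near $(0,t^*)$. By the bound on $Q$, we have $\Gamma\le1$ during a time of at least $c|x|^{1/2}$. Hence $V\ge c|x|^{1/2}$. By \eqref{QW}, $Q(x,t)\ge Q(\hat x,t)\ge c|x|^{-1/2}$.

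It remains to consider $\rho$ at points $x\notin S_\theta$. Let $\si_0>0$ be such that $H_{\si_0}x$ lies on the upper edge of $S_\theta$. Then $e^{\si_0}x_1\le x_2/\theta$, so the arc $H_\si x$, $0\le\si\le\si_0$, lies within $C|x|$ of the origin. By the lower bound on $Q$, the past of $(x,t)$ traverses this arc in a time of at most
\[
C\int_0^{\si_0}(e^\si x_1+e^{-\si}x_2)^{1/2}\,d\si\le C|x|^{1/2}.
\]
So \eqref{rhonear} gives $|\rho-m|<\eps$ at all points near $(0,t^*)$. As $\eps$ was arbitrary, $\rho\to m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_profile}]
Let $\om_*$ be any function with the properties in (i), and let $Q_*\asymp|x|^{-1/2}$ be the corresponding function in \eqref{defQ}. Put
\[
f=\frac{\sqrt m\,W}{\om_*},\qquad g=\frac Q{\sqrt m\,Q_*}.
\]
Let $\fl$ and $\fu$ be the lower and upper limits of $f$ as $(x,t)\to(0,t^*)$. By Lemma \ref{lem_apriori}, $0<\fl\le\fu<\infty$, and $f$ is bounded on $\Pi$ for $t$ near $t^*$. We show that $\fl=\fu=1$.

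\emph{Step 1: two averaging identities.} Let $\mu_x$ be the probability measure on $x+S_\al$ with density $K\om_*/Q_*(x)$. It concentrates at the origin as $x\to0$. The term $\om_0(X(0))$ in \eqref{rep} contributes $O(\log(1/|x|))$ to $Q$, and $\rho\to m$. Hence
\begin{equation}\label{avg1}
g(x,t)=\int f(y,t)\,d\mu_x(y)+o(1)\qquad\text{as }(x,t)\to(0,t^*).
\end{equation}
In particular all limit values of $g$ lie in $[\fl,\fu]$.

For $j=1,2$ let $I_j(x,t)=[s_j,t]$ be the interval on which the past of $(x,t)$ has $\Gamma\le j$. On $I_2$ we have $X_1\asymp x_1$, $|X|\asymp|x|$ and $Q\asymp|x|^{-1/2}$. So $|I_1|\asymp|I_2\setminus I_1|\asymp|x|^{1/2}$. Along the trajectory,
\[
\frac d{ds}W=\frac1{X_1},\qquad\frac d{ds}\om_*(X)=\frac{Q}{Q_*X_1}=\frac{\sqrt m\,g}{X_1}.
\]
Let $\nu$ be the measure $d[\om_*(X(s))]/\om_*(x)$ on $I_2$. Then
\begin{equation}\label{avg2}
f(x,t)=(1-\nu(I_2))\,f(X(s_2),s_2)+\int_{I_2}\frac{d\nu(s)}{g(X(s),s)},
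\end{equation}
where $d\nu\asymp|x|^{-1/2}ds$ and $c\le\nu(I_2)\le1$. Along a sequence with $f\to\fu$, \eqref{avg2} yields $\fu\le1/\fl$. Along a sequence with $f\to\fl$, it yields $\fl\ge1/\fu$. Thus
\begin{equation}\label{product}
\fl\,\fu=1 .
\end{equation}

\emph{Step 2: extreme values spread.} For $L\ge1$ fix a unit disc $\Delta_L$ that is contained in $z+S_\al$ for all $z\in[0,\infty)^2$ with $|z|\le L$. Suppose that $(x_n,t_n)\to(0,t^*)$, $f(x_n,t_n)\to\fu$ and $r_n\asymp|x_n|$. We claim that for all large $L$
\begin{equation}\label{spread}
\text{the mean of }|f-\fl|\text{ over }r_n\Delta_L\times I_2(x_n,t_n)\text{ tends to }0 .
\end{equation}
By \eqref{product}, all the values averaged in \eqref{avg2} are at most $\fu+o(1)$, while their average tends to $\fu$. So $g(X(s),s)\to\fl$ in the mean over $I_2$. The $\mu_{X(s)}$-integral of the negative part of $f-\fl$ tends to zero uniformly. By \eqref{avg1}, therefore, $\int|f(\cdot,s)-\fl|\,d\mu_{X(s)}\to0$ in the mean over $I_2$. For large $L$ the density of $\mu_{X(s)}$ is at least $c_Lr_n^{-2}$ on $r_n\Delta_L$. This proves \eqref{spread}. The same proof applies with $\fl$ and $\fu$ interchanged.

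\emph{Step 3: conclusion.} Take a sequence as in Step 2, with $r_n=|x_n|$. By \eqref{spread} there are points $(x_n',t_n')\in r_n\Delta_L\times I_1(x_n,t_n)$ with $f(x_n',t_n')\to\fl$. They satisfy $|x_n'|\asymp r_n$. Both $I_2(x_n,t_n)$ and $I_2(x_n',t_n')$ contain $J_n=[t_n'-c\sqrt{r_n},t_n']$, and their lengths are comparable to that of $J_n$. Apply Step 2 to both sequences with one large $L'$. In the mean over $r_n\Delta_{L'}\times J_n$, the function $f$ then tends both to $\fl$ and to $\fu$. So $\fl=\fu$, and both equal $1$ by \eqref{product}.

Since $\om=\rho W+O(1)$ and $\om_*\to\infty$ as $x\to0$, we obtain \eqref{limit}. This holds for every $\om_*$ as in (i). Taking any data with $P\ne\emptyset$, we see that the ratio of two such functions tends to $1$ at the origin. By homogeneity they coincide. With Lemma \ref{lem_steady}, this proves (i).

Finally, let $t<t^*$ be close to $t^*$. For $a'$ near $a$ we have $\tau(a')>t$, and $b_{a'}(t)$ is close to $b_a(t)$. The lower bound on $Q$ gives $\tau(a')\le t+Cb_{a'}(t)^{1/2}$. Letting $a'\to a$ and then $t\uparrow t^*$ shows that $\tau$ is continuous at $a$.
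\end{proof}

\section{Vorticity Control at the First Blowup Time}\label{sec_first}
\begin{proof}[Proof of Theorem \ref{thm_first}{\rm(i)}]
Suppose that both bounds hold, and put $\Lambda=(2\phi_1/\phi_0)^2$. Fix $\eps>0$. By Theorem \ref{thm_blowup}, $\rho(x,T_s)\le\eps$ for $x_1\le2\Lambda\de$ if $\de$ is small. Let $J=[T_s-\phi_0\sqrt\de/(2\eps),\,T_s]$.

Consider the past of $(x,T_s)$, where $x\in S_\theta$ and $\de\le x_1\le2\Lambda\de$. Its vorticity changes at a rate of at most $\eps/x_1$, so it is at least $\frac12\phi_0x_1^{-1/2}$ on $J$. For small $\de$ the upper bound then forces $\Gamma\le\log\Lambda$ on $J$.

Now let $s\in J$, $\Lambda\de\le y_1\le2\Lambda\de$ and $y_2\le\theta\Lambda^{-2}y_1$. The arc $H_{-\si}y$, $0\le\si\le\log\Lambda$, consists of points $x$ as above. By the intermediate value theorem, the past of one of them is at $y$ at time $s$. Hence $\om(y,s)\ge c\de^{-1/2}$. It follows that $Q(z,0,s)\ge c\de^{-1/2}$ for $z\le\Lambda\de$ and $s\in J$, with $c$ independent of $\eps$ and $\de$. For the past of $((\de,0),T_s)$ this gives $\log\Lambda\ge c/\eps$, which is false for small $\eps$.
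\end{proof}

From now on assume the hypotheses of Theorem \ref{thm_first}(ii). All points lie in $S_\al\cap\Pi$, and constants depend only on $\al,M,R$. Put
\[
\ell(x,t)=X_1(0),\qquad\vt=\frac{x_2}{\al x_1}\in[0,1],\qquad T_0=\frac1{300MR}.
\]
Extend $h$ by the constant $h(1)$ to the right of $1$. By \eqref{speed}, $\rho=h(\ell)$ for $x_1\le1/2$ and $t\le T_0$.

\begin{lemma}\label{lem_cone}
For $t\le T_0$ the function $\ell(\cdot,t)$ is nondecreasing for $\preceq$ on $S_\al\cap\Pi$, and $\ell(x,t)\le\ell(Cx_1,0,t)$.
\end{lemma}
\begin{proof}
Let $\til Q,\til A,\til B$ be the quantities in \eqref{defQ} and \eqref{AB} for $\til\om=h(\ell)W$. The difference $\rho W-\til\om$ vanishes for $x_1\le1/2$ and is at most $M/x_1$ in absolute value. Therefore
\begin{equation}\label{errors}
\til Q\le Q+2M,\qquad A\le\til A+3M,\qquad B\le\til B+2M\vt .
\end{equation}

\emph{Step 1.} Suppose that $\ell$ is nondecreasing on $x+S_\al$. By Lemma \ref{lem_mono}, so is $y_1\til\om=h(\ell)V$. We claim that, at $x$,
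\begin{equation}\label{BQ}
\til B\le1.3\,\vt\,\til Q,\qquad(1-\vt)\til A\le\til Q .
\end{equation}
The second bound holds because $r\til Q(rx)$ is nondecreasing in $r\ge1$ and $x\cdot\nabla\til Q=-(1-\vt)\til A-\til B$.

For the first, write $y_1\til\om$ as an integral of indicator functions of its superlevel sets. If such a set meets the horizontal ray from $x$ in a ray with end point $x'$, then it contains the interior of $x'+S_\al$, and $\vt(x')\le\vt(x)$. So it suffices to treat $\til\om=1/y_1$, and by scaling $x=(1,\eta)$ with $\eta=\al\vt$. In terms of divided differences of $\varphi=\arctan$, direct integration gives
\[
2\til B=\varphi[0,\eta]-\varphi'(\eta)=-\eta\,\varphi[0,\eta,\eta],\qquad
2\til Q=\varphi[0,\eta]-\varphi[\eta,\al]=-\al\,\varphi[0,\eta,\al].
\]
Recall that $\varphi[0,\eta,z]$ is the integral of $\varphi''(s_1\eta+s_2z)$ over $\{s_1,s_2\ge0,\ s_1+s_2\le1\}$. On $[0,1]$ the function $-\varphi''(s)=2s(1+s^2)^{-2}$ first increases to $3\sqrt3/8$ and then decreases to $1/2$. Hence $-\varphi''(s)\le-1.3\,\varphi''(s')$ for $0\le s\le s'\le1$. As $\eta\le\al\le1$, this proves \eqref{BQ}.

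\emph{Step 2.} Since $\ell$ is transported, along trajectories we have
\[
\frac d{dt}(x_i\pa_i\ell)=(x_i\pa_iQ)\,n,\qquad n:=x_1\pa_1\ell-x_2\pa_2\ell .
\]
So $n$ stays positive. Put $\kappa=-x_2\pa_2\ell/n$. Then $x_1\pa_1\ell=n(1-\kappa)$, and $\kappa=0$ at $t=0$. From $x_2\pa_2Q=\vt A-B$ we obtain
\begin{equation}\label{kappa}
\dot\kappa=A\big(\kappa-\vt(1-\kappa)\big)+B(1-\kappa).
\end{equation}
Fix $\eps>0$ and consider the conditions
\begin{equation}\label{cone}
\pa_1\ell>0,\qquad(\pa_1+\al\pa_2)\ell>0\qquad\text{on }S_\al\cap\{x_1\ge\eps\}.
\end{equation}
They hold at $t=0$, and they are open in time because $\ell=x_1$ for $x_1\ge R$. Suppose that they hold on $[0,t)$, where $t\le T_0$. Then $\kappa<1$ and $\kappa\le\vt(1-\kappa)$ there, so $\dot\kappa\le B(1-\kappa)$. By \eqref{errors} and \eqref{BQ}, $B\le1.3\,\vt Q+5M\vt$. Since $\dot\vt=2\vt Q$,
\[
\int_0^tB\,ds\le(0.65+5MT_0)\,\vt\le\tfrac23\vt .
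\]
At time $t$ we therefore have $1-\kappa\ge e^{-2\vt/3}$, and so $\kappa/(1-\kappa)\le e^{2\vt/3}-1\le0.95\,\vt$. This means that $\pa_1\ell>0$ and $(\pa_1+\al\pa_2)\ell\ge0.05\,\pa_1\ell$, where the case $x_2=0$ follows by continuity. Hence \eqref{cone} persists up to $T_0$. As $\eps$ was arbitrary, $\ell$ is nondecreasing.

\emph{Step 3.} For $0<\vt\le1/8$ put $\chi=-\kappa/\vt$. There $A\le\frac87Q+C$ by \eqref{errors} and \eqref{BQ}. Whenever $\chi\ge2$, \eqref{kappa} gives
\[
\dot\chi\le A(1+\tfrac98\chi)-2Q\chi\le\tfrac17(8-5\chi)Q+C\chi\le C\chi .
\]
So $\chi\le C$, and hence $\pa_2\ell\le C\pa_1\ell$ for $\vt\le1/8$. Thus $\ell$ does not decrease if we move from $x$ to $(8x_1,x_2)$ and then in the direction $(C,-1)$ to the boundary. This proves the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_first}{\rm(ii)}]
Let $t\le T_0$. By Lemmas \ref{lem_mono} and \ref{lem_cone}, $\rho V$ is nondecreasing for $\preceq$ on $\{x_1\le1/2\}$. Integration over $(x+S_\al)\cap\{y_1\le2x_1\}$ gives $Q\ge c\rho W$ for $x_1\le1/4$.

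Along a trajectory in $S_\al$ put $\Omega=\rho W$ and $Y=\rho/X_1=\dot\Omega$. While $X_1\ge1/4$ we have $\Omega^2\le Y^2\le4MY$. While $X_1\le1/4$ we have $\dot Y=QY\ge c\,\Omega\dot\Omega$. Since $\Omega(0)=0$, it follows that $\Omega^2\le CY$ throughout. This is the first bound in \eqref{upper}, for all $t\le T_0$.

For a boundary particle $a\in P$ we thus have $\dot\Omega\ge c\,\Omega^2$ up to the time $T'=\min\{\tau(a),T_0\}$. As in \eqref{betalow},
\begin{equation}\label{Ybound}
Y(t)\le C(T'-t)^{-2}\qquad(0\le t<T').
\end{equation}
Take $t=0$ and $a\le1$ with $h(a)/a>C_0$. If $C_0$ is large, then $T'<T_0$, so $T_s<T_0$. Now \eqref{Ybound} gives $\rho/x_1\le C(T_s-t)^{-2}$ on the boundary. By Lemma \ref{lem_cone},
\begin{equation}\label{compare}
\sup_{S_\al}\frac\rho{x_1}\le C+C\sup_{x_2=0}\frac\rho{x_1}.
\end{equation}
Integration along trajectories yields the second bound in \eqref{upper}. The first bound and Theorem \ref{thm_blowup} give $\om(x,T_s)=o(x_1^{-1/2})$.

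If $\rho/x_1$ were bounded on the boundary for $t<T_s$, then $\om$ would be bounded on $S_\al$ by \eqref{compare}. By \eqref{Qbasic}, $b_{a_0}$ could not reach zero. So there are boundary particles with arbitrarily large $Y$ at times before $T_s$. By \eqref{Ybound}, $\inf_P\tau=T_s$. Since $\tau$ is nondecreasing, $\tau(a)\to T_s$ as $a\downarrow a_0$.
\end{proof}

\section{Appendix: Existence and Uniqueness of Solutions}
\begin{proof}[Proof of Theorem \ref{thm_exist}]
Fix $0<\eps<R$ and $T>0$, and let $\Pi_\eps=\Pi\cap\{x_1\ge\eps\}$. Let $\cB$ be the set of continuous functions $\om$ on $\Pi_\eps\times[0,T]$ that vanish for $x_1\ge R$ and satisfy $0\le\om\le N:=M(1+T/\eps)$. It is complete in the uniform metric.

For $\om\in\cB$, formula \eqref{defQ} defines $Q\ge0$ on $\Pi_\eps\times[0,T]$, with $Q=0$ for $x_1\ge R$. By \eqref{AB} and \eqref{Qbasic}, $Q$ and $\nabla Q$ are continuous, and $\si\mapsto Q(H_\si x,s)$ has Lipschitz constant $2N$ on $[0,\infty)$. So \eqref{Gamma} has a unique solution. It is $C^1$ in $(x,t)$, and the past stays in $\Pi_\eps$. Let $\cG[\om]$ be the vorticity given by \eqref{rep}. Then $\cG[\om]\in\cB$, and $\cG[\om]$ is $C^1$.

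For $\om,\om'\in\cB$ we have $|Q-Q'|\le\log(R/\eps)\,\|(\om-\om')(\cdot,t)\|_\infty$, and Gronwall's inequality bounds $\Gamma-\Gamma'$ by a multiple of the time integral of this quantity. The functions $\om_0(H_\si x)$, $\rho_0(H_\si x)$ and $e^{-\si}/x_1$ are bounded and Lipschitz in $\si\ge0$, uniformly in $x\in\Pi_\eps$. Hence
\[
\|(\cG[\om]-\cG[\om'])(\cdot,t)\|_\infty\le C\int_0^t\|(\om-\om')(\cdot,s)\|_\infty\,ds .
\]
A power of $\cG$ is therefore a contraction, and $\cG$ has a unique fixed point. Together with $\rho=\rho_0(X(0))$ it solves \eqref{model}, \eqref{defQ} on $\Pi_\eps\times[0,T]$.

Conversely, every nonnegative $C^1$ solution on this set, with $\om$ bounded and zero for $x_1\ge R$, satisfies \eqref{rep}. So it lies in $\cB$ and equals the fixed point. The solutions for different $\eps$ and $T$ thus agree on their common domain, and they define the solution on $\Pi\times[0,\infty)$. The bound on $x_1\om$ follows from \eqref{rep}.
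\end{proof}

\end{document}
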